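\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,esint}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}{Example}

\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\AC}{\mathrm{AC}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\lip}{\mathrm{lip}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\D}{\mathrm D}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Gradient flow for the Boltzmann entropy on time-dependent metric measure spaces under optimal regularity in time}
\author{Claude}
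\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how regularly a metric measure space must depend on time for the Boltzmann entropy to have a dynamic gradient flow. Let the metrics vary continuously, and let the logarithmic densities of the reference measures have modulus of continuity $\omega$ in time. If $\int_0^1\omega(r)r^{-3/2}dr<\infty$, the minimizing movement scheme converges in total variation to the unique solution of an energy dissipation equality, and the limit solves the possibly nonlinear adjoint heat equation. No curvature bound is needed. For every concave $\omega$ for which the integral diverges, we construct CD$(0,\infty)$-spaces with a fixed metric on which no gradient flow exists.
\end{abstract}

\tableofcontents

\section{Introduction}
Heat diffusion can be generated by steepest descent of the entropy in the space of probability measures. Jordan, Kinderlehrer and Otto \cite{jko} discovered this in $\mathbb R^n$ by means of a time-discrete minimization. Gigli \cite{gigli} and Ambrosio, Gigli and Savar\'e \cite{agscalc} extended the result to CD$(K,\infty)$-spaces.

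Spaces that move in time were treated by Kopfer \cite{kopfer}. She assumes that every time slice is a CD$(K,\infty)$-space, and that the logarithms of the metrics and of the densities of the reference measures are Lipschitz in time. Her Theorem A states that a subsequence of the discrete solutions converges weakly to the unique solution of a dynamic energy dissipation equality. Her Theorem B identifies this curve with the adjoint heat flow of Kopfer and Sturm \cite{ks}, provided the slices are RCD$(K,\infty)$-spaces and the logarithmic densities are also Lipschitz in space. The equality contains the time derivative of the entropy functional, so that differentiability in time enters its very formulation.

In this paper we find the exact regularity in time that such a theorem requires. It amounts to half a derivative for the measures, while continuity suffices for the metrics. The assumptions on curvature, on linearity of the heat flow and on regularity in space are removed at the same time.

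Our setting is a Polish space $X$ with a Borel probability measure $m$ and, for $t\in[0,T]$,
\begin{itemize}
\item complete metrics $d_t$ which induce the topology,
\item measures $m_t=e^{-f_t}m$ with bounded Borel functions $f_t$.
\end{itemize}
We suppose that for all $s,t$ and $x\ne y$
\begin{equation}\label{standing}
|\log(d_t(x,y)/d_s(x,y))|\le\delta(|t-s|),\qquad |f_t(x)-f_s(x)|\le\omega(|t-s|).
\end{equation}
Here $\delta$ and $\omega$ are \emph{moduli}, that is, continuous, concave, nondecreasing functions on $[0,\infty)$ vanishing at $0$. The modulus $\delta$ is arbitrary. The decisive condition is
\begin{equation}\label{dini}
\int_0^1\frac{\omega(r)}{r^{3/2}}\,dr<\infty.\tag{D}
\end{equation}
It holds for $\omega(r)=r^\alpha$ exactly when $\alpha>1/2$. In \cite{kopfer} both moduli are linear.

\subsubsection*{Dynamic gradient flow of the entropy}
Let $W_t$ be the $L^2$-Kantorovich distance of $d_t$ on $\PP_2(X)$, and let $S_t$ be the entropy relative to $m_t$. Given $\bar\mu$ and a step size $h>0$, the scheme of \cite{kopfer} is
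\begin{equation}\label{scheme}
\mu_0^h:=\bar\mu,\qquad \mu_{nh}^h:=\arg\min_\nu\Big\{S_{nh}(\nu)+\frac1{2h}W_{nh}^2(\nu,\mu^h_{(n-1)h})\Big\},
\end{equation}
with $\mu_t^h:=\mu^h_{nh}$ for $t\in((n-1)h,nh]$. Data beyond time $T$ are defined by reflection at $T$.

We measure dissipation by the Fisher information $I_t$ and by a speed $|\dot\mu|_{*,t}$ which is dual to the Sobolev norm (Definition \ref{defspeed}). The time derivative of $S_t$ is replaced by an integral $\int\la df_r,\mu_r\ra$ of Young type (Section \ref{secwork}). It equals $\int(\partial_rS_r)(\mu_r)\,dr$ when $f$ is Lipschitz in time. The total variation norm is denoted by $\|\cdot\|$.

\begin{thma}
Assume \eqref{dini} and let $\bar\mu\in\PP_2(X)$ have finite entropy. There is a curve $(\mu_t)\in\AC^2([0,T];\PP_2(X))$ such that
\[
\lim_{h\to0}\ \sup_{t\in[0,T]}\|\mu^h_t-\mu_t\|=0 .
\]
For every $t\in[0,T]$ it satisfies
\begin{equation}\label{ede}
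S_t(\mu_t)+\frac12\int_0^t|\dot\mu|_{*,r}^2\,dr+\frac12\int_0^tI_r(\mu_r)\,dr=S_0(\bar\mu)+\int_0^t\la df_r,\mu_r\ra,
\end{equation}
and no other curve starting in $\bar\mu$ satisfies \eqref{ede} with ``$\le$'' for all $t$.

If all $(X,d_t,m_t)$ are CD$(K,\infty)$-spaces for some $K\in\mathbb R$, then the equality and the uniqueness also hold with the metric speed $|\dot\mu|_r$ and the squared slope $|\nabla_rS_r|^2$ in place of $|\dot\mu|_{*,r}$ and $I_r$.
\end{thma}

The last assertion contains Theorem A of \cite{kopfer}.

\subsubsection*{The adjoint heat equation}
The function $\partial_tf_t$ need not exist. We therefore write the equation $\partial_t\rho_t=\Delta_t\rho_t+\rho_t\partial_tf_t$ as
\begin{equation}\label{heat}
\partial_t(\rho_tm_t)=(\Delta_t\rho_t)\,m_t
\end{equation}
and understand it weakly (Definition \ref{defheat}). The Laplacian may be nonlinear. Let $\F$ be the Sobolev space, which is the same for all $t$.

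\begin{thmb}
Under the assumptions of Theorem A, the curve $\mu_t=\rho_tm_t$ solves \eqref{heat}. If $\F$ is separable, in particular if the spaces are infinitesimally Hilbertian, then it is the only solution starting in $\bar\mu$.
\end{thmb}

\subsubsection*{Optimality}
Condition \eqref{dini} is necessary, even under the curvature assumption of \cite{kopfer} and for a metric that does not move.

\begin{thmc}
Let $\omega$ be any modulus violating \eqref{dini}. There are CD$(0,\infty)$-spaces $(X,d,m_t)_{t\in[0,1]}$ satisfying \eqref{standing} with $\delta=0$ and with the following property. If $s<t$ and $(\mu_r)_{r\in[s,t]}\subset\PP_2(X)$ is absolutely continuous for the $L^1$-Kantorovich distance, then
\[
\int_s^t|\nabla_rS_r|(\mu_r)\,dr=\infty .
\]
Hence there is no gradient flow from any initial measure, in either sense of Theorem A and whatever meaning is given to the last term in \eqref{ede}.
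\end{thmc}

Existence also fails at the H\"older exponent $1/2$ when every slice is a flat circle (Example \ref{circle}). We do not decide whether \eqref{dini} can be weakened, above this exponent, in the smaller class of infinitesimally Hilbertian spaces. Nor do we study weaker kinds of limits of \eqref{scheme} when \eqref{dini} fails.

\subsubsection*{Related work}
Gradient flows of time-dependent functionals in metric spaces are studied in \cite{rms,ferreira}, under absolute continuity in time; see also \cite{gpt}. For static spaces, the identification with the heat flow in \cite{agscalc,aes} requires lower semicontinuity of the slope. Non-convex domains, where no curvature bound is available, are treated in \cite{ls,cfm}, and \cite{cfm} uses the Fisher information in place of the slope. Our speed is a variant of those in \cite{gh,aes}. Uniqueness is proved by the convexity argument of \cite{gigli}.

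The main step is an estimate of order $1/2$ in time, which uses the dissipation alone and already holds for the discrete solutions. Such estimates for time translates go back to Alt and Luckhaus \cite{al}. Bechtold and Wichmann \cite{bw} combine Besov regularity of order $1/2$ with Young integration for monotone equations in Banach spaces. The construction of Young integrals by Haar expansions is classical, see \cite{ckr}. Condition \eqref{dini} appears in the work of Haak and Ouhabaz \cite{ho} on the different problem of maximal regularity for linear equations, where Fackler \cite{fackler} gave a counterexample at the exponent $1/2$.

\subsubsection*{Organization of the article}
Section \ref{seccalc} collects known facts and constructs the Young integral. Section \ref{secflow} introduces dynamic gradient flows and proves a chain rule and uniqueness. Theorems A, B and C are proved in Sections \ref{secent}, \ref{secheat} and \ref{secopt}, respectively.

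\section{Calculus on time-dependent metric measure spaces}\label{seccalc}
Until Section \ref{secopt} we assume \eqref{dini}. By monotonicity it implies
\begin{equation}\label{small}
\omega(r)=o(\sqrt r)\quad\text{as }r\to0 .
\end{equation}
Curves, like the data, are extended to $[0,2T]$ by reflection when needed. Constants $C$ may depend on the data, on $\bar\mu$ and on a fixed curve, but not on time points or approximation parameters. We write $\la\varphi,\mu\ra=\int\varphi\,d\mu$. Densities with respect to $m$ are called $u$, and those with respect to $m_t$ are called $\rho$. With $\Ent(um)=\int u\log u\,dm\geq0$ we have
\[
S_t(\mu)=\Ent(\mu)+\la f_t,\mu\ra .
\]
The descending slope of $S_t$ in $(\PP_2(X),W_t)$ is $|\nabla_tS_t|$; it is $+\infty$ where $S_t=\infty$. A curve $\mu\in\AC^2([0,T];\PP_2(X))$ has the metric speed $|\dot\mu|_t=\lim_{s\to t}W_t(\mu_s,\mu_t)/|s-t|$. This limit exists a.e.\ by \eqref{standing}, since it exists for each $W_q$ with $q$ rational.

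\subsection{Sobolev functions and Fisher information}
We use the following standard facts.

\begin{description}
\item[P1] Let $\lip_t\varphi$ be the local slope and $|\nabla_t\varphi|_*$ the minimal relaxed gradient on $(X,d_t,m)$, see \cite[Section 4]{agscalc}. The latter is unchanged if $m$ is replaced by $m_t$. Its domain $\F\subset L^2(m)$ does not depend on $t$, and $|\nabla_t\varphi|_*\le e^{\delta(|t-s|)}|\nabla_s\varphi|_*$. For $\varphi\in\F_b:=\F\cap L^\infty(m)$ there are Lipschitz functions $\varphi_i$ with $|\varphi_i|\le\|\varphi\|_\infty$ and functions $G_i\ge\lip_t\varphi_i$ such that $\varphi_i\to\varphi$ and $G_i\to|\nabla_t\varphi|_*$ in $L^2(m)$.

\item[P2] One has $|\nabla_t\varphi|_*=|\D\varphi|_t$, where the differential $\D$ takes values in the cotangent module. It is linear, local and closed, and obeys the Leibniz and chain rules \cite[Section 2.2]{ndg}. By P1 the module is the same for all $t$, with uniformly equivalent pointwise norms $|\cdot|_t$. We omit the index when constants do not matter.

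\item[P3] The functional $F_t(\rho)=4\int|\nabla_t\sqrt\rho|_*^2\,dm_t$, set to $+\infty$ unless $\sqrt\rho\in\F$, is convex and weakly lower semicontinuous on $L^1_+(m)$ \cite[Lemma 4.10]{agscalc}. Clearly $F_t\le e^{(2\delta+\omega)(|t-s|)}F_s$. The Fisher information is $I_t(\rho m_t):=F_t(\rho)$. On measures of finite entropy $I_t\le|\nabla_tS_t|^2$, with equality under CD$(K,\infty)$ \cite[Theorems 7.4 and 9.3]{agscalc}.

\item[P4] The entropy is weakly lower semicontinuous. On its sublevels the densities are equi-integrable. These sublevels are thus compact, and on them weak convergence of measures is equivalent to weak convergence of densities in $L^1(m)$. Pinsker's inequality gives
\begin{equation}\label{pinsker}
\Ent(\mu)+\Ent(\nu)-2\,\Ent\Big(\frac{\mu+\nu}2\Big)\ge\frac14\|\mu-\nu\|^2 .
\end{equation}
\end{description}

\subsection{The work integral}\label{secwork}
For a curve of probability measures $\mu_r=u_rm$, measurable as a map into $L^1(m)$, put
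\[
[\mu]^2:=\sup_{0<\tau<T}\frac1\tau\int_0^{T-\tau}\|\mu_{r+\tau}-\mu_r\|^2\,dr .
\]
Weakly continuous curves are measurable by Pettis' theorem.

\begin{lma}\label{young}
Let $\varphi\colon[0,T]\to L^\infty(m)$ be continuous and piecewise $C^1$, and let $\|\varphi_t-\varphi_s\|_\infty\le\kappa(|t-s|)$ with $\kappa$ nondecreasing. Then for $s<t$
\[
\Big|\int_s^t\la\dot\varphi_r,\mu_r\ra\,dr\Big|\le\kappa(t-s)+C[\mu]\int_0^{t-s}\frac{\kappa(r)}{r^{3/2}}\,dr ,
\]
where $C$ depends only on $T$.
\end{lma}
\begin{proof}
For an interval $J$ let $\varphi(J)$ be the increment of $\varphi$ and $\mu_J$ the average of $\mu$ over $J$. Let $Y_k=\sum_J\la\varphi(J),\mu_J\ra$, summed over the partition of $[s,t]$ into $2^k$ equal intervals. Then $|Y_0|\le\kappa(t-s)$, and $Y_k$ converges to the integral. If $J_\pm$ are the halves of $J$, of length $\tau=2^{-k-1}(t-s)$, then
\[
Y_{k+1}-Y_k=\frac12\sum_J\la\varphi(J_+)-\varphi(J_-),\mu_{J_+}-\mu_{J_-}\ra .
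\]
Hence
\[
|Y_{k+1}-Y_k|\le\frac{\kappa(\tau)}\tau\int_s^{t-\tau}\|\mu_{r+\tau}-\mu_r\|\,dr\le\sqrt T\,[\mu]\frac{\kappa(\tau)}{\sqrt\tau}\le C[\mu]\int_\tau^{2\tau}\frac{\kappa(r)}{r^{3/2}}\,dr .
\]
Summation over $k$ finishes the proof.
\end{proof}

Let $f^\eta$ be either the piecewise affine interpolant of $f$ with mesh $\eta$, or the average $f^\eta_r=\fint_r^{r+\eta}f_v\,dv$. In both cases $\|f^\eta_r-f_r\|_\infty\le\omega(\eta)$, and $f^\eta$ has modulus $3\omega$ by concavity. For $\eta'\le\eta$ the difference of two such approximations has modulus $6\min\{\omega,\omega(\eta)\}$. By Lemma \ref{young} and \eqref{dini}, the limit
\[
\int_s^t\la df_r,\mu_r\ra:=\lim_{\eta\to0}\int_s^t\la\dot f^\eta_r,\mu_r\ra\,dr
\]
exists whenever $[\mu]<\infty$ and is the same for both approximations. The convergence is uniform in $s,t$ and on sets where $[\mu]$ is bounded.

The integral is therefore additive in the interval, continuous in $s,t$, affine in $\mu$, and bounded by $C(1+[\mu])$. If $f$ is Lipschitz in time, dominated convergence shows that it equals $\int_s^t\la\partial_rf_r,\mu_r\ra\,dr$. Finally, suppose that $[\mu^k]$ is bounded, that $u^k_r\rightharpoonup u_r$ in $L^1(m)$ for all $r$, and that $\eta_k\to0$, $t_k\to t$. Then $[\mu]<\infty$ by Fatou's lemma, and
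\begin{equation}\label{workconv}
\int_0^{t_k}\la\dot f^{\eta_k}_r,\mu^k_r\ra\,dr\to\int_0^t\la df_r,\mu_r\ra .
\end{equation}
Indeed, $f^{\eta_k}$ may be replaced by a fixed $f^\eta$ with a uniformly small error.

\section{Dynamic gradient flows}\label{secflow}
\subsection{The speed}
Let $(\mu_t)_{t\in[0,T]}$ be a weakly continuous curve of probability measures $\mu_t=u_tm=\rho_tm_t$. We call $\varphi\in\F_b$ a \emph{test function on} $[s,t]$ if $\int_s^t\la|\nabla_r\varphi|_*^2,\mu_r\ra\,dr<\infty$.

\begin{Def}\label{defspeed}
The curve has \emph{finite action} if there is a nonnegative $a\in L^2(0,T)$ such that
\begin{equation}\label{speed}
|\la\varphi,\mu_t-\mu_s\ra|\le\int_s^ta(r)\,\la|\nabla_r\varphi|_*^2,\mu_r\ra^{1/2}\,dr
\end{equation}
for all $s<t$ and all test functions on $[s,t]$. The least such $a$ is denoted by $|\dot\mu|_{*,r}$. The curve is \emph{admissible} if moreover $S_0(\mu_0)<\infty$ and $\int_0^TI_r(\mu_r)\,dr<\infty$.
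\end{Def}

A least $a$ exists. Indeed, \eqref{speed} says that $r\mapsto\la\varphi,\mu_r\ra$ is absolutely continuous with an a.e.\ bound on its derivative, and such bounds are stable under minima and decreasing limits.

\begin{remark}
\upshape Without curvature bounds the metric speed cannot be used together with $I_t$. Let $m=w\,dx$ on $[0,1]$, where $\log w$ is integrable but $1/w$ is not integrable on any interval. Then all relaxed gradients vanish, so $I\equiv0$. Take a smooth $\psi$ with $\int\psi\,dx=0<\int\psi\log w\,dx$. For every small $\eps\ge0$ the curve $(1+\eps t\psi)\,dx$ satisfies the energy dissipation inequality with the metric speed and $I$.
\end{remark}

\subsection{Regularity in time}
The following lemma will be applied both to curves and to the scheme.

\begin{lma}\label{twopoint}
Let $\mu=\rho m_s$ and $\mu'=\rho'm_t$ be probability measures. Let $R\ge\rho+\rho'$ be a positive function with $\int R\,dm\le C$, and put $\psi=(\rho'-\rho)/R$. Then
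\[
\|\mu'-\mu\|^2\le C\la\psi,\mu'-\mu\ra+C\omega(|t-s|)^2 .
\]
\end{lma}
\begin{proof}
Let $Z^2=\int(\rho'-\rho)^2/R\,dm$ and $\omega=\omega(|t-s|)$. By the Cauchy--Schwarz inequality $\int|\psi|\rho\,dm\le\int|\rho'-\rho|\,dm\le CZ$. From
\[
u'-u=(\rho'-\rho)e^{-f_t}+\rho(e^{-f_t}-e^{-f_s})
\]
we get $\|\mu'-\mu\|\le C(Z+\omega)$ and $\la\psi,\mu'-\mu\ra\ge Z^2/C-C\omega Z$. These two bounds imply the claim.
\end{proof}

\begin{Prop}\label{besov}
Every admissible curve satisfies $[\mu]<\infty$.
\end{Prop}
\begin{proof}
Write $a(r)=|\dot\mu|_{*,r}$ and $I(r)=I_r(\mu_r)$. Let $s<t$ with $I(s)+I(t)<\infty$, and put $\sigma=\fint_s^t\rho_r\,dr$. By P3 and Jensen's inequality, $F_s(\sigma)\le C\fint_s^tI\,dr$.

Take $R=1+\rho_s+\rho_t+\sigma$ and $\psi=(\rho_t-\rho_s)/R$. Then $\psi$ is a smooth function of $\sqrt{\rho_s},\sqrt{\rho_t},\sqrt\sigma$ whose partial derivatives are bounded by $CR^{-1/2}$. Hence $\psi\in\F_b$ and
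\[
\int_s^t\la|\nabla_r\psi|_*^2,\mu_r\ra\,dr\le C(t-s)\int|\D\psi|^2\sigma\,dm\le C(t-s)(I(s)+I(t))+C\int_s^tI\,dr .
\]
Lemma \ref{twopoint}, \eqref{speed} and \eqref{small} now give
\[
\|\mu_t-\mu_s\|^2\le C(t-s)(1+I(s)+I(t))+C\int_s^t(a^2+I)\,dr .
\]
Set $t=s+\tau$ and integrate in $s$.
\end{proof}

\begin{Def}
An admissible curve is a \emph{dynamic EDI-gradient flow} starting in $\bar\mu=\mu_0$ if \eqref{ede} holds with ``$\le$'' for all $t\in[0,T]$.
\end{Def}

\subsection{Chain rule and uniqueness}
\begin{Prop}\label{chain}
Along an admissible curve the entropy is finite at all times, and for $s<t$
\begin{equation}\label{eqchain}
\Big|S_t(\mu_t)-S_s(\mu_s)-\int_s^t\la df_r,\mu_r\ra\Big|\le\int_s^t|\dot\mu|_{*,r}\sqrt{I_r(\mu_r)}\,dr .
\end{equation}
\end{Prop}
\begin{proof}
We keep the notation $a$, $I$. For $\tau>0$ let $\bar u_r$, $\bar\mu_r$, $\bar f_r$, $\sigma_r$, $a_\tau(r)^2$ and $j_\tau(r)^2$ be the averages over $[r,r+\tau]$ of $u$, $\mu$, $f$, $\rho$, $a^2$ and $I$, respectively. All terms $o(1)$ refer to $\tau\to0$ and are uniform in the parameter $M$ below. Put
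\[
\ell_M(z)=\max\{-M,\min\{M,\log z\}\},\qquad\beta_M(z)=\int_0^z\ell_M,\qquad R_r=\bar u_re^{\bar f_r}.
\]
Since $e^{-\omega(\tau)}\sigma_r\le R_r\le e^{\omega(\tau)}\sigma_r$, we have
\begin{equation}\label{comm}
|\ell_M(R_r)-\ell_M(\sigma_r)|\le\omega(\tau).
\end{equation}

\emph{Step 1: the test function.} The function $\varphi=\ell_M(\sigma_r)$ belongs to $\F_b$, and $\sigma_r|\nabla_r\varphi|_*^2\le4|\nabla_r\sqrt{\sigma_r}|_*^2$. By P1 and P3,
\[
\fint_r^{r+\tau}\la|\nabla_v\varphi|_*^2,\mu_v\ra\,dv\le(1+o(1))F_r(\sigma_r)\le(1+o(1))j_\tau(r)^2 .
\]
So $\varphi$ is a test function on $[r,r+\tau]$, and
\begin{equation}\label{testbound}
|\la\ell_M(\sigma_r),\mu_v-\mu_r\ra|\le(1+o(1))\,\tau\,a_\tau(r)j_\tau(r)\quad\text{for }v\in[r,r+\tau].
\end{equation}

\emph{Step 2: the averaged entropy.} Let $H_M(r)=\int\beta_M(R_r)e^{-\bar f_r}dm$. By monotone convergence for the positive and negative parts of $\ell_M$,
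\[
\lim_{M\to\infty}H_M(r)+1=\Sigma_\tau(r):=\Ent(\bar\mu_r)+\la\bar f_r,\bar\mu_r\ra\in(-\infty,\infty].
\]
Convexity of $\beta_M$ gives
\[
H_M(r)\le\int\beta_M(u_re^{\bar f_r})e^{-\bar f_r}dm+\la\ell_M(R_r),\bar\mu_r-\mu_r\ra .
\]
The last term is $o(1)$ by \eqref{comm} and \eqref{testbound}, because
\[
\tau^2a_\tau(r)^2j_\tau(r)^2=\int_r^{r+\tau}a^2\,dv\int_r^{r+\tau}I\,dv\to0 .
\]
Thus $\Sigma_\tau(r)\le S_r(\mu_r)+o(1)$. Together with lower semicontinuity this shows that $\Sigma_\tau(r)\to S_r(\mu_r)$ for every $r$.

\emph{Step 3: differentiation.} The curve $r\mapsto\bar u_r$ is Lipschitz in $L^1(m)$ with derivative $(u_{r+\tau}-u_r)/\tau$, and $\bar f$ is $C^1$ in $L^\infty(m)$. Hence $H_M$ is Lipschitz and
\[
H_M'(r)=\frac1\tau\la\ell_M(R_r),\mu_{r+\tau}-\mu_r\ra+\int P_M(R_r)e^{-\bar f_r}\partial_r\bar f_r\,dm ,
\]
where $0\le P_M(z):=z\ell_M(z)-\beta_M(z)\nearrow z$ as $M\to\infty$. The second term converges boundedly to $\la\partial_r\bar f_r,\bar\mu_r\ra$.

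We integrate over $[s,t]$ and replace $R_r$ by $\sigma_r$ in the first term and $\bar\mu_r$ by $\mu_r$ in the limit of the second. We have \eqref{comm} and $\|\partial_r\bar f_r\|_\infty\le\omega(\tau)/\tau$. By Proposition \ref{besov} on $[0,2T]$, both errors are therefore at most $C\omega(\tau)/\sqrt\tau=o(1)$. Put
\[
B_{\tau,M}(r)=\tau^{-1}\la\ell_M(\sigma_r),\mu_{r+\tau}-\mu_r\ra ,
\]
so that $|B_{\tau,M}|\le(1+o(1))a_\tau j_\tau$ by \eqref{testbound}. Taking $s=0$ first, we see from Step 2 that all entropies are finite. For general $s<t$ we obtain
\begin{equation}\label{formula}
S_t(\mu_t)-S_s(\mu_s)-\int_s^t\la df_r,\mu_r\ra=\lim_{\tau\to0}\limsup_{M\to\infty}\int_s^tB_{\tau,M}(r)\,dr .
\end{equation}
Since $a_\tau\to a$ and $j_\tau\to\sqrt I$ in $L^2(0,T)$, this proves \eqref{eqchain}.
\end{proof}

\begin{cor}\label{unique}
A dynamic EDI-gradient flow satisfies \eqref{ede}, and $|\dot\mu|_{*,r}^2=I_r(\mu_r)$ for a.e.\ $r$. There is at most one such flow starting in $\bar\mu$.
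\end{cor}
\begin{proof}
By \eqref{eqchain} and Young's inequality, every admissible curve satisfies \eqref{ede} with ``$\ge$''. This gives the first assertion.

Let $\mu^1,\mu^2$ be two flows with speeds $a_1,a_2$, and let $\mu=(\mu^1+\mu^2)/2$. By the Cauchy--Schwarz inequality, $\mu$ satisfies \eqref{speed} with $a^2=(a_1^2+a_2^2)/2$. The Fisher information is convex, the work integral is affine and the entropy is strictly convex. So $\mu$ is admissible, and it would satisfy \eqref{ede} with ``$<$'' at any $t$ with $\mu^1_t\ne\mu^2_t$. This is impossible.
\end{proof}

\section{Dynamic gradient flow of the entropy}\label{secent}
\subsection{Approximation}
Fix $0<h\le T$ and let $t_n=nh$, $N=\lceil T/h\rceil$. The minimizers in \eqref{scheme} exist by P4 and are unique by strict convexity. In this subsection an index $n$ stands for the time $t_n$, and we write $\mu^h_{t_n}=\mu_n=u_nm=\rho_nm_n$. Let $\pi_n$ be a $d_n$-optimal coupling of $\mu_n$ and $\mu_{n-1}$, with disintegration $(\pi_{n,x})$ over the first marginal. For $1\le n\le N$ put
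\[
A_n=\frac1hW_n^2(\mu_n,\mu_{n-1}),\qquad A=\sum_{n=1}^NA_n,\qquad g_n(x)=\frac1h\int d_n(x,y)\,d\pi_{n,x}(y).
\]
Then $h\int g_n^2\,d\mu_n\le A_n$. The following pointwise form of the optimality condition takes the place of a curvature bound.

\begin{lma}\label{pointwise}
There is a set of full $m$-measure on which $\rho_n>0$ and on which, for all $x,x'$,
\[
\log\rho_n(x)-\log\rho_n(x')\le g_n(x)\,d_n(x,x')+\frac1{2h}d_n^2(x,x').
\]
\end{lma}
\begin{proof}
We drop the index from $\rho_n,d_n,\pi_n$. Consider the countably many sets $B=U\cap\{\rho<q\}$, where $U$ runs through a countable base of balls and $q$ through the positive rationals. Fix one with $m(B)>0$, and let $\lambda=m_n|_B/m_n(B)$.

Let $\Gamma\subset X\times X$ be Borel. The marginals of $\pi|_\Gamma$ are $\theta\mu_n$, with $0\le\theta\le1$, and some measure $\nu$. For small $\eps>0$ the plan $\pi+\eps(\lambda\otimes\nu-\pi|_\Gamma)$ has second marginal $\mu_{n-1}$. Its first marginal has the $m_n$-density
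\[
\rho_\eps=\rho(1-\eps\theta)+\eps k\mathbf 1_B,\qquad k=\pi(\Gamma)/m_n(B).
\]
For $e(z)=z\log z-z$ we have
\[
e(\rho_\eps)-e(\rho)\le-\eps\theta\rho\log\rho+C\eps^2\rho+\eps k\mathbf 1_B\log(q+\eps k).
\]
Using the minimality of $\mu_n$ and letting $\eps\to0$, we find
\[
\int_\Gamma\Big(\log q-\log\rho(x)+\frac{\sup_{z\in B}d^2(z,y)-d^2(x,y)}{2h}\Big)\,d\pi(x,y)\ge0 .
\]
As $\Gamma$ is arbitrary, the integrand is nonnegative $\pi$-a.e., simultaneously for all $B$ of positive measure.

Let $x'$ lie outside the union of those sets $B$ which are $m$-null. Shrink $U$ to $x'$ and let $q\searrow\rho(x')$. Outside a $\pi$-null set that does not depend on $x'$, this gives
\[
\log\rho(x)-\log\rho(x')\le\frac{d^2(x',y)-d^2(x,y)}{2h}\le\frac{d(x,y)d(x,x')}h+\frac{d^2(x,x')}{2h}.
\]
In particular $\rho(x')>0$, so $\mu_n$ and $m$ have the same null sets. Integration against $\pi_x$ concludes the proof.
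\end{proof}

Let $b_n=hg_n^2/2$ and $c(x,x')=e^{2\delta(2T)}d_0^2(x,x')/h$. On a set $X_h$ of full measure we then have, for $1\le n\le N$,
\begin{equation}\label{haj}
\log\rho_n(x)-\log\rho_n(x')\le b_n(x)+c(x,x').
\end{equation}
Moreover $\int b_n\rho_n\,dm+\int c\,d\pi_n\le CA_n$. Inequality \eqref{haj} passes to mixtures of different time steps.

\begin{lma}\label{mixture}
Let $1\le k\le l\le N$ and $L=l-k+1$. Let $\lambda_n\ge1/L$ for $k\le n\le l$, and put $R=\sum_{n=k}^l\lambda_n\rho_n$ and $p_n=\lambda_n\rho_n/R$. Then
\[
\sum_{j=k+1}^l\int\Big(\Big|\log\frac{R(x)}{R(y)}\Big|+\sum_{n=k}^l|p_n(x)-p_n(y)|\Big)\,d\pi_j(x,y)\le CL\sum_{n=k}^l\lambda_nA_n .
\]
\end{lma}
\begin{proof}
Let $b=\sum p_nb_n$ and $x,y\in X_h$. By \eqref{haj} and Jensen's inequality,
\[
\frac{R(y)}{R(x)}\ge\sum_np_n(x)e^{-b_n(x)-c(x,y)}\ge e^{-b(x)-c(x,y)} .
\]
The same holds with $x$ and $y$ exchanged. It follows that
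\[
p_n(x)-p_n(y)\le p_n(x)\log\frac{p_n(x)}{p_n(y)}\le p_n(x)\big(b_n(x)+b(y)+2c(x,y)\big).
\]
We sum the positive parts and use $\sum p_n=1$. This shows that the integrand in the statement is at most $5(b(x)+b(y)+c(x,y))$. Both marginals of $\pi_j$ are concentrated on $X_h$. Since $\sum_{j=k}^l\rho_j\le LR$, the left-hand side is bounded by
\[
CL\int bR\,dm+C\sum_{j=k}^lA_j\le CL\sum_{n=k}^l\lambda_nA_n .\qedhere
\]
\end{proof}

\begin{Prop}\label{discbesov}
For every integer $p\ge0$ we have $\sum_{k=1}^{N-p}\|\mu_{k+p}-\mu_k\|^2\le Cp(1+A)$. In particular $[\mu^h]^2\le C(1+A)$.
\end{Prop}
\begin{proof}
Let $p\ge1$ and $l=k+p$. In Lemma \ref{mixture} choose $\lambda_k=\lambda_l=1$ and $\lambda_n=1/L$ for $k<n<l$. The function $\psi=p_l-p_k=(\rho_l-\rho_k)/R$ satisfies
\[
\la\psi,\mu_l-\mu_k\ra=\sum_{j=k+1}^l\int(\psi(x)-\psi(y))\,d\pi_j\le Cp(A_k+A_l)+C\sum_{n=k}^lA_n .
\]
Apply Lemma \ref{twopoint} and sum over $k$, using $N\omega(ph)^2\le Cp$. This proves the first claim. Denote the sum in that claim by $\Sigma_p$. For $\tau=(p+\theta)h$ with $0\le\theta<1$,
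\[
\int_0^{T-\tau}\|\mu^h_{r+\tau}-\mu^h_r\|^2dr\le h\big((1-\theta)\Sigma_p+\theta\Sigma_{p+1}\big)\le C\tau(1+A).\qedhere
\]
\end{proof}

We use De Giorgi's variational interpolation, freezing the data at time $t_n$ during the $n$-th step. For $t=t_{n-1}+r$ with $0<r\le h$, let $\tilde\mu^h_t$ minimize $S_n+W_n^2(\cdot,\mu_{n-1})/(2r)$, and set
\[
v^h(t)=\frac1hW_n(\mu_n,\mu_{n-1}),\qquad G^h(t)=\frac1rW_n(\tilde\mu^h_t,\mu_{n-1}).
\]
By \cite[Lemma 3.1.3 and Theorem 3.1.4]{ags} we have $|\nabla_nS_n|(\tilde\mu^h_t)\le G^h(t)$ and
\begin{equation}\label{degiorgi}
S_n(\mu_n)+\frac12\int_{t_{n-1}}^{t_n}\big((v^h)^2+(G^h)^2\big)\,dt=S_n(\mu_{n-1}).
\end{equation}

\begin{Prop}\label{apriori}
The quantities $A$, $[\mu^h]$, $\Ent(\mu^h_t)$ and $\Ent(\tilde\mu^h_t)$ are bounded uniformly in $h$ and $t$. If $f^h$ is the piecewise affine interpolant of $f$, then, uniformly in $t$ as $h\to0$,
\begin{equation}\label{discedi}
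S_t(\mu^h_t)+\frac12\int_0^t\big((v^h)^2+(G^h)^2\big)\,dr\le S_0(\bar\mu)+\int_0^t\la\dot f^h_r,\mu^h_r\ra\,dr+o(1).
\end{equation}
\end{Prop}
\begin{proof}
Summing \eqref{degiorgi} yields
\[
S_n(\mu_n)+\frac12\int_0^{t_n}\big((v^h)^2+(G^h)^2\big)\,dr=S_0(\bar\mu)+\sum_{j=1}^n\la f_j-f_{j-1},\mu_{j-1}\ra .
\]
For $t\in(t_{n-1},t_n]$, the last sum differs from $\int_0^t\la\dot f^h_r,\mu^h_r\ra\,dr$ by at most
\[
\omega(h)\Big(3+\sum_{j=2}^N\|\mu_j-\mu_{j-1}\|\Big)\le C\frac{\omega(h)}{\sqrt h}\sqrt{1+A},
\]
by Proposition \ref{discbesov} with $p=1$. The integral itself is at most $C\sqrt{1+A}$, by the same proposition and Lemma \ref{young}. Since $A=\int_0^{t_N}(v^h)^2dr$ and $S_N$ is bounded below, we get $A\le C+C\sqrt{1+A}$. Hence $A\le C$. The other claims follow from this, from \eqref{small} and from $S_n(\tilde\mu^h_t)\le S_n(\mu_{n-1})$.
\end{proof}

\subsection{Existence and convergence}
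Take any sequence $h\to0$. Along a subsequence $v^h\rightharpoonup a$ in $L^2(0,T)$. Extending $v^h$ by zero, we have for $s<t$
\[
W_s(\mu^h_s,\mu^h_t)\le e^{\delta(t-s+h)}\int_{s-h}^{t+h}v^h\,dr .
\]
By P4 and the Arzel\`a--Ascoli theorem \cite[Proposition 3.3.1]{ags}, a further subsequence converges weakly at every time to a curve $\mu_t=u_tm=\rho_tm_t$. This curve lies in $\AC^2([0,T];\PP_2(X))$, has bounded entropy, and satisfies $|\dot\mu|_r\le a(r)$ a.e. The same bound shows that $\mu^h_{t_h}\to\mu_t$ weakly whenever $t_h\to t$.

Minimality gives $W_n^2(\tilde\mu^h_t,\mu_{n-1})\le Ch$, so also $\tilde\mu^h_t\to\mu_t$. In all these convergences the densities converge weakly in $L^1(m)$. From P3 and the continuity of the data we deduce
\begin{equation}\label{fisherlsc}
I_t(\mu_t)\le\liminf_{h\to0}G^h(t)^2\quad\text{for all }t\in(0,T].
\end{equation}

It remains to control the Sobolev speed. We have no $L^2$-bound on the densities, so we cut off the discrete flux where their time average is large.

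\begin{Prop}\label{limitspeed}
The curve $(\mu_t)$ satisfies \eqref{speed} with the function $a$ above.
\end{Prop}
\begin{proof}
\emph{Step 1: truncated fluxes.} For $M\in\mathbb N$ put
\[
R^h=\frac1N\sum_{n=1}^N\rho_n,\qquad\chi^h_M=\min\Big\{1,\Big(2-\frac{\log R^h}M\Big)^+\Big\}.
\]
Lemma \ref{mixture} with $\lambda_n=1/N$ gives
\begin{equation}\label{cutoff}
\sum_{j=2}^N\int|\chi^h_M(x)-\chi^h_M(y)|\,d\pi_j\le\frac CM .
\end{equation}
Since $m(R^h>e^M)\le Ce^{-M}$, equi-integrability shows that $\la1-\chi^h_M,\mu^h_t\ra\to0$ as $M\to\infty$, uniformly in $h$ and $t$.

For $r\in(t_{n-1},t_n]$ let $Q^h_r=u_ng_n$. For Borel $G\ge0$ on $(0,T)\times X$ the Cauchy--Schwarz inequality gives
\[
\int_0^T\!\!\int G_rQ^h_r\,dm\,dr\le\int_0^Tv^h(r)\la G_r^2,\mu^h_r\ra^{1/2}\,dr .
\]
Hence the $Q^h$ are equi-integrable. Along a diagonal subsequence $\chi^h_MQ^h\rightharpoonup Q_M$ in $L^1(dr\otimes m)$ for every $M$. Passing to the limit for bounded $G$ and then using monotone convergence, we get
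\begin{equation}\label{fluxbound}
\int_0^T\!\!\int G_rQ_{M,r}\,dm\,dr\le\int_0^Ta(r)\la G_r^2,\mu_r\ra^{1/2}\,dr .
\end{equation}
Where $\chi^h_M>0$ we have $h\sum_{n=1}^Nu_n\le CR^h\le Ce^{2M}$. Therefore
\[
\int\Big(\int_0^T\chi^h_MQ^h_r\,dr\Big)^2dm\le Ce^{2M}\,h\sum_{n=1}^N\int g_n^2\,d\mu_n\le Ce^{2M},
\]
and so $\int_0^TQ_{M,r}\,dr\in L^2(m)$.

\emph{Step 2: Lipschitz test functions.} Fix $0<s<t$ and a bounded Lipschitz function $\varphi$. Let
\[
L_\eta(x)=\sup\Big\{\frac{|\varphi(x)-\varphi(y)|}{d_s(x,y)}:0<d_s(x,y)<\eta\Big\},
\]
with $\sup\emptyset=0$. Then $L_\eta\searrow\lip_s\varphi$ as $\eta\to0$, and
\[
|\varphi(x)-\varphi(y)|\le L_\eta(x)d_s(x,y)+\Lip(\varphi)\,d_s^2(x,y)/\eta .
\]
Let $s\in(t_{k-1},t_k]$, $t\in(t_{l-1},t_l]$ and $\chi=\chi^h_M$. Then
\[
\la\varphi\chi,\mu^h_t-\mu^h_s\ra=\sum_{j=k+1}^l\int\Big(\chi(x)(\varphi(x)-\varphi(y))+\varphi(y)(\chi(x)-\chi(y))\Big)d\pi_j .
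\]
By \eqref{cutoff}, its absolute value is at most
\[
e^{\delta(t-s+h)}\int_{t_k}^{t_l}\!\!\int L_\eta\chi Q^h_r\,dm\,dr+\frac{C\,\Lip(\varphi)h}\eta+\frac{C\|\varphi\|_\infty}M .
\]
Let $h\to0$ and then $\eta\to0$. With numbers $\eps_M\to0$ that do not depend on $\varphi$, we obtain
\begin{equation}\label{lipineq}
|\la\varphi,\mu_t-\mu_s\ra|\le e^{\delta(t-s)}\int_s^t\!\!\int(\lip_s\varphi)\,Q_{M,r}\,dm\,dr+\eps_M\|\varphi\|_\infty .
\end{equation}

\emph{Step 3: Sobolev test functions.} Since $\int_0^TQ_{M,r}\,dr\in L^2(m)$, the approximation in P1 extends \eqref{lipineq} to $\varphi\in\F_b$, with $|\nabla_s\varphi|_*$ in place of $\lip_s\varphi$. Apply \eqref{fluxbound} and let $M\to\infty$. This gives \eqref{speed} with an additional factor $e^{2\delta(t-s)}$, which disappears when $[s,t]$ is subdivided. The case $s=0$ follows because $s\mapsto u_s$ is weakly continuous in $L^1(m)$.
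\end{proof}

\begin{proof}[Proof of Theorem A, first part]
We pass to the limit in \eqref{discedi}, using \eqref{workconv}, \eqref{fisherlsc} and Fatou's lemma. For $t_h\to t$ this gives
\begin{equation}\label{limitedi}
\limsup_{h\to0}S_{t_h}(\mu^h_{t_h})+\frac12\int_0^t\big(a(r)^2+I_r(\mu_r)\big)\,dr\le S_0(\bar\mu)+\int_0^t\la df_r,\mu_r\ra .
\end{equation}
By lower semicontinuity and Proposition \ref{limitspeed}, $(\mu_t)$ is a dynamic EDI-gradient flow. By Corollary \ref{unique} it satisfies \eqref{ede} and does not depend on the subsequence.

Comparing \eqref{ede} with \eqref{limitedi}, we find that $a(r)=|\dot\mu|_{*,r}$ a.e.\ and that $\Ent(\mu^h_{t_h})\to\Ent(\mu_t)$. Then \eqref{pinsker} and lower semicontinuity at the midpoints imply $\|\mu^h_{t_h}-\mu_t\|\to0$. Since $\Ent(\mu_t)$ is continuous in $t$ by \eqref{ede}, the same argument shows that $(\mu_t)$ is continuous in total variation. Hence the convergence is uniform in time.
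\end{proof}

\subsection{Spaces with a lower curvature bound}
Suppose now that every slice is a CD$(K,\infty)$-space. Then $|\nabla_tS_t|^2=I_t$ by P3. By $K$-convexity \cite[Theorem 2.4.9]{ags}, for $\nu,\lambda\in\PP_2(X)$ with $|\nabla_tS_t|(\nu)<\infty$,
\begin{equation}\label{globalslope}
S_t(\nu)-S_t(\lambda)\le|\nabla_tS_t|(\nu)\,W_t(\nu,\lambda)+\frac{K^-}2W_t^2(\nu,\lambda).
\end{equation}

\begin{Prop}\label{cdchain}
Let $\nu\in\AC^2([0,T];\PP_2(X))$ and suppose that $G(r):=|\nabla_rS_r|(\nu_r)$ lies in $L^2(0,T)$. Then $[\nu]<\infty$. If the entropy is bounded along $\nu$, then for a.e.\ $t$
\begin{equation}\label{cdlower}
S_t(\nu_t)\ge S_0(\nu_0)+\int_0^t\la df_r,\nu_r\ra-\int_0^tG(r)|\dot\nu|_r\,dr .
\end{equation}
\end{Prop}
\begin{proof}
Apply \eqref{globalslope} to $\nu_s$ at time $s$ and to $\nu_t$ at time $t$, both with $\lambda=(\nu_s+\nu_t)/2$, and add. By \eqref{pinsker}, with $W=W_0(\nu_s,\nu_t)$,
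\[
\frac14\|\nu_t-\nu_s\|^2+\frac12\la f_t-f_s,\nu_t-\nu_s\ra\le C(G(s)+G(t))W+CW^2 .
\]
Hence $\|\nu_t-\nu_s\|^2\le C(G(s)+G(t))W+CW^2+C\omega(|t-s|)^2$. Integration in $s$ with $t=s+\tau$ gives $[\nu]<\infty$.

Again by \eqref{globalslope},
\begin{align*}
S_{r+\tau}(\nu_{r+\tau})-S_r(\nu_r)\ge{}&\la f_{r+\tau}-f_r,\nu_{r+\tau}\ra\\
&-G(r)W_r(\nu_r,\nu_{r+\tau})-\frac{K^-}2W_r^2(\nu_r,\nu_{r+\tau}).
\end{align*}
Integrate over $(0,t)$ and divide by $\tau$. In the first term on the right, $\nu_{r+\tau}$ may be replaced by $\nu_r$ at the cost $C\omega(\tau)/\sqrt\tau$. So the right-hand side converges to the difference of the two integrals in \eqref{cdlower}. The left-hand side is $\fint_t^{t+\tau}S_r(\nu_r)\,dr-\fint_0^\tau S_r(\nu_r)\,dr$. At Lebesgue points $t$, its upper limit is at most $S_t(\nu_t)-S_0(\nu_0)$ by lower semicontinuity at time $0$.
\end{proof}

\begin{proof}[Proof of Theorem A, second part]
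The curve $\mu$ constructed above satisfies $|\dot\mu|_r\le a(r)=|\dot\mu|_{*,r}=|\nabla_rS_r|(\mu_r)$ a.e. Comparison of \eqref{ede} with \eqref{cdlower} forces $|\dot\mu|_r=a(r)$ a.e. Thus \eqref{ede} holds with the metric speed and the slope.

Let $\mu'\in\AC^2([0,T];\PP_2(X))$ be another curve from $\bar\mu$, with square integrable slope, that satisfies the corresponding inequality. Its entropy is bounded, because the work integral is. The squared Kantorovich distance is jointly convex under mixtures, hence so is the squared metric speed. The squared slope is convex by P3. As in Corollary \ref{unique}, the curve $(\mu+\mu')/2$ satisfies the inequality strictly whenever $\mu_t\ne\mu_t'$. By \eqref{cdlower} this happens only on a null set of times, and by continuity it never happens.
\end{proof}

\section{Identification with the forward adjoint heat flow}\label{secheat}
For elements $\xi,\zeta$ of the cotangent module put, as in \cite{diffstr},
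\[
[\zeta,\xi]_r=\lim_{\eps\searrow0}\frac{|\xi+\eps\zeta|_r^2-|\xi|_r^2}{2\eps}.
\]
This expression is positively homogeneous in $\zeta$ and satisfies
\begin{equation}\label{bracket}
|[\zeta,\xi]_r-[\zeta',\xi]_r|\le|\zeta-\zeta'|_r|\xi|_r,\qquad[-\xi,\xi]_r=-|\xi|_r^2 .
\end{equation}
On infinitesimally Hilbertian spaces it is the pointwise scalar product. The role of $\int\nabla_r\rho\cdot\nabla_r\varphi\,dm_r$ is played by
\[
\E_r^+(\rho;\varphi):=\int2\sqrt\rho\,[\D\varphi,\D\sqrt\rho]_r\,dm_r .
\]

\begin{Def}\label{defheat}
A weakly continuous curve of probability measures $\mu_t=\rho_tm_t$ \emph{solves} \eqref{heat} if $\int_0^TI_r(\mu_r)\,dr<\infty$ and
\begin{equation}\label{weakheat}
\la\varphi,\mu_t-\mu_s\ra\ge-\int_s^t\E^+_r(\rho_r;\varphi)\,dr
\end{equation}
for all $s<t$ and all test functions $\varphi$ on $[s,t]$.
\end{Def}

This is the variational form of the statement that $-\partial_t\mu_t$ is a subgradient of Cheeger's energy at $\rho_t$. In the infinitesimally Hilbertian case we may replace $\varphi$ by $-\varphi$, and \eqref{weakheat} becomes the usual weak formulation with equality.

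\begin{proof}[Proof of Theorem B]
We write $\gamma_r=\sqrt{\rho_r}$ and $I(r)=I_r(\mu_r)$.

\emph{The gradient flow is a solution.} Let $\varphi$ be a test function on $[s,t]$. On this interval replace $f_r$ by $f_r+\eps\varphi$. This changes neither \eqref{standing}, nor the speed $a(r)=|\dot\mu|_{*,r}$, nor the work integral. The entropy becomes $S_r+\eps\la\varphi,\cdot\ra$, and the density becomes $e^{\eps\varphi}\rho_r$. By the Leibniz rule, applied first to truncations of $\gamma_r$, the new Fisher information is
\[
I^\eps(r)=4\int\Big|\D\gamma_r+\frac\eps2\gamma_r\D\varphi\Big|_r^2\,dm_r ,
\]
which is integrable on $[s,t]$. Proposition \ref{chain} for the new data gives
\[
S_t(\mu_t)-S_s(\mu_s)+\eps\la\varphi,\mu_t-\mu_s\ra-\int_s^t\la df_r,\mu_r\ra\ge-\frac12\int_s^t(a^2+I^\eps)\,dr .
\]
For $\eps=0$ this is an equality by \eqref{ede}. Subtract it, divide by $\eps$ and let $\eps\searrow0$. Since $(I^\eps(r)-I(r))/(2\eps)$ decreases to $\E_r^+(\rho_r;\varphi)$, we obtain \eqref{weakheat}.

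\emph{A solution is the gradient flow.} Let $\F$ be separable and let $\mu$ be a solution starting in $\bar\mu$. Applying \eqref{weakheat} to $\pm\varphi$, we see that $\mu$ is admissible with $|\dot\mu|_{*,r}^2\le I(r)$. By Corollary \ref{unique} it suffices to show that the right-hand side of \eqref{formula} is at most $-\int_s^tI\,dr$.

We use the notation of Proposition \ref{chain}, and $\fint$ denotes the average over $v\in[r,r+\tau]$. Let $\zeta_r=\D\sqrt{\sigma_r}/\sqrt{\sigma_r}$, with $\zeta_r=0$ where $\sigma_r=0$. Then $\varphi=\ell_M(\sigma_r)$ has $\D\varphi=2\,\mathbf 1_{\{|\log\sigma_r|<M\}}\zeta_r$. By \eqref{weakheat} for $-\varphi$ and by \eqref{bracket},
\[
B_{\tau,M}(r)\le\fint\E_v^+(\rho_v;-\varphi)\,dv\le-j_\tau(r)^2+Cj_\tau(r)\Big(\fint\!\!\int\Big|\D\gamma_v-\frac12\gamma_v\D\varphi\Big|^2dm\,dv\Big)^{1/2}.
\]
The double integral is bounded by $Cj_\tau(r)^2$. As $M\to\infty$ it converges, by dominated convergence, to
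\[
e_\tau(r):=\fint\!\!\int|\D\gamma_v-\gamma_v\zeta_r|^2dm\,dv .
\]
Since $j_\tau^2\to I$ in $L^1(0,T)$, it remains to prove that $e_\tau(r)\to0$ for a.e.\ $r$.

Closed balls of $\F$ are closed in $L^2(m)$. By separability, $v\mapsto\gamma_v$ is therefore measurable with values in $\F$, and it lies in $L^2(0,2T;\F)$. For $\eps>0$ we have
\[
\D\sqrt{\sigma_r+\eps}=(\sigma_r+\eps)^{-1/2}\fint\gamma_v\D\gamma_v\,dv .
\]
For simple maps $v\mapsto\gamma_v$ this is the chain rule. The general case follows by approximation and closedness of $\D$, since the right-hand side is pointwise dominated by $(\fint|\D\gamma_v|^2dv)^{1/2}$. Consequently $\sigma_r\zeta_r=\fint\gamma_v\D\gamma_v\,dv$.

Let $\xi$ be a bounded element of the cotangent module. Then $\sigma_r(\zeta_r-\xi)=\fint\gamma_v(\D\gamma_v-\gamma_v\xi)\,dv$, so that $\sigma_r|\zeta_r-\xi|^2\le\fint|\D\gamma_v-\gamma_v\xi|^2dv$. This implies
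\[
e_\tau(r)\le4\fint\!\!\int|\D\gamma_v-\gamma_v\xi|^2dm\,dv .
\]
At a Lebesgue point $r$ of $\gamma\in L^2(0,2T;\F)$, the right-hand side tends to $4\int|\D\gamma_r-\gamma_r\xi|^2dm$. This is arbitrarily small for a suitable bounded $\xi$, because $\D\gamma_r=0$ a.e.\ on $\{\gamma_r=0\}$.
\end{proof}

\section{Optimality of the regularity in time}\label{secopt}
\subsection{Necessity of the integral condition}
Let $\omega$ be a modulus violating \eqref{dini}. We first decompose it into dyadic scales.

\begin{lma}\label{scales}
There are numbers $\eps_k\in[0,1]$, $k\ge0$, such that
\[
2\pi\sum_k\eps_k\min\{1,2^kr\}\le\omega(r)\quad\text{for }0\le r\le1,\qquad\sum_k2^{k/2}\eps_k=\infty .
\]
\end{lma}
\begin{proof}
Let $p_k$ be the right derivative of $\omega$ at $2^{-k}$, and put
\[
\tilde\omega(r)=\sum_{k\ge0}(p_{k+1}-p_k)\min\{r,2^{-k}\}.
\]
For $v\in(2^{-j-1},2^{-j})$ we have $\tilde\omega'(v)=p_{j+1}-p_0$. By concavity this lies between $\omega'(v)-p_0$ and $\omega'(v/2)$. Hence $\omega(r)-p_0r\le\tilde\omega(r)\le2\omega(r)$ on $[0,1]$. Take $\eps_k=c\,2^{-k}(p_{k+1}-p_k)$ with $c>0$ small. The first property follows at once. The second follows from
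\[
4\sum_k2^{k/2}\eps_k=c\int_0^\infty\tilde\omega(r)r^{-3/2}dr=\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem C]
\emph{Step 1: the spaces.} Let $X=\{x\in C([0,1]):x(0)=x(1)=0\}$ with the supremum norm, and let $m$ be the law of the Brownian bridge. For a dyadic interval $J\subset[0,1]$ let $h_J$ be the $L^2$-normalized Haar function, positive on the left half of $J$. Put
\[
e_J=\int_0^{\,\cdot}h_J\in X,\qquad\xi_J(x)=\int h_J\,dx .
\]
The $\xi_J$ are continuous linear functionals dual to the $e_J$. Under $m$ they are independent standard Gaussian variables. The function $P_nx=\sum_{|J|>2^{-n}}\xi_J(x)e_J$ is the piecewise affine interpolant of $x$ with mesh $2^{-n}$. Thus $\|P_nx\|_\infty\le\|x\|_\infty$ and $P_nx\to x$.

With $\eps_k$ from Lemma \ref{scales} we define
\[
y_J(t)=\eps_k\mathbf 1_J(t)\sin(2^{k+1}\pi t)\quad\text{if }|J|=2^{-k},\qquad f_t(x)=\sum_Jy_J(t)\tanh\xi_J(x).
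\]
For fixed $x$, the sum over $|J|=2^{-k}$ is bounded by $\eps_k$. It is $2^{k+1}\pi\eps_k$-Lipschitz in $t$, since $y_J$ vanishes at the endpoints of $J$. So $f_t$ is bounded and \eqref{standing} holds.

Under the normalization of $m_t$, the $\xi_J$ are independent with densities proportional to $\exp(-\xi^2/2-y_J(t)\tanh\xi)$. These are log-concave because $|y_J\tanh''|\le1$. Hence $(P_n)_\#m_t$ is a smooth log-concave measure on a finite-dimensional normed space. Such a space satisfies CD$(0,\infty)$: this holds for smooth strongly convex norms by \cite{ohta}, and for all norms by approximation and stability of the CD condition \cite[Theorem 4.9]{gms}. Since $(P_n)_\#m_t\to m_t$ weakly in $X$, stability shows that $(X,d,m_t)$ is a CD$(0,\infty)$-space.

\emph{Step 2: use of the speed.} Suppose that $(\mu_r)_{r\in[s,t]}$ is absolutely continuous for the $L^1$-Kantorovich distance and has integrable slope. The barycenter $z_r=\int x\,d\mu_r$ is then an absolutely continuous curve in $X$; let $|\dot z|_r$ be its speed. The real function $\Phi_n(r)=(P_nz_r)(r)$ is absolutely continuous and bounded by $\sup_r\|z_r\|_\infty$. For a.e.\ $r$ it satisfies
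\[
\Big|\Phi_n'(r)-\sum_{|J|>2^{-n}}h_J(r)\xi_J(z_r)\Big|\le|\dot z|_r .
\]
Therefore
\begin{equation}\label{speedside}
\sup_n\Big|\int_s^t\sum_{|J|>2^{-n}}h_J(r)\la\xi_J,\mu_r\ra\,dr\Big|<\infty .
\end{equation}

\emph{Step 3: use of the slope.} Fix a non-dyadic $r$ with finite slope, and let $b=\sum_{|J|>2^{-n}}h_J(r)e_J$. Its derivative is $2^n\mathbf 1_Q-1$, where $Q$ is the dyadic interval of length $2^{-n}$ containing $r$. So $\|b\|_\infty\le1$, and translation by $\eta b$ moves $\mu_r$ by at most $|\eta|$ in the $L^2$-Kantorovich distance. It changes $\Ent(\mu_r)$ by
\[
\sum_{|J|>2^{-n}}\Big(\eta\,h_J(r)\la\xi_J,\mu_r\ra+\frac{\eta^2}2h_J(r)^2\Big).
\]
Differentiating $S_r$ at $\eta=0$ from both sides, we obtain
\[
\Big|\sum_{|J|>2^{-n}}h_J(r)\la\xi_J+y_J(r)\tanh'\xi_J,\mu_r\ra\Big|\le|\nabla_rS_r|(\mu_r).
\]
We integrate this in $r$ and use \eqref{speedside}. Since $h_Jy_J\ge0$ and $\tanh'>0$, we find
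\begin{equation}\label{contra}
\sum_k2^{k/2}\eps_k\int_s^t|\sin(2^{k+1}\pi r)|\,\la\tanh'\xi_{J_k(r)},\mu_r\ra\,dr<\infty ,
\end{equation}
where $J_k(r)$ is the dyadic interval of length $2^{-k}$ containing $r$.

The entropy of $\mu_r$ is finite for a.e.\ $r$, hence bounded on a set $E\subset[s,t]$ of positive measure. By equi-integrability there is $\Lambda$ with $\mu_r(|\xi_J|\le\Lambda)\ge1/2$ for all $r\in E$ and all $J$. Moreover
\[
\int_E|\sin(2^{k+1}\pi r)|\,dr\ge\int_E\sin^2(2^{k+1}\pi r)\,dr\to\frac{|E|}2 .
\]
So the integrals in \eqref{contra} stay bounded away from zero for large $k$. This contradicts Lemma \ref{scales}.

\emph{Step 4: nonexistence.} Curves in $\AC^2$ are absolutely continuous for the $L^1$-Kantorovich distance. So are curves of finite action, as one sees by taking bounded Lipschitz functions in \eqref{speed}. By Fernique's theorem, measures of finite entropy lie in $\PP_2(X)$, and for them $I_r=|\nabla_rS_r|^2$ by P3. Hence, in either version, the left-hand side of \eqref{ede} cannot be finite for all $t$.
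\end{proof}

\subsection{The critical exponent on flat circles}
\begin{ex}\label{circle}
\upshape Let $X=\mathbb R/2\pi\mathbb Z$ with normalized Lebesgue measure $m$, and let
\[
w_t(x)=1+\frac12\sum_{k\ge1}2^{-k}\cos(2^kx-4^kt).
\]
Put $m_t=w_tm$ and let $d_t$ be the length metric of $w_t|dx|$. Every slice is isomorphic to the standard circle. Since $1/2\le w_t\le3/2$ and $|w_t-w_s|\le C\sqrt{|t-s|}$, condition \eqref{standing} holds with $\delta(r)=\omega(r)=C\sqrt r$. We claim that no curve $\mu_r=u_rm=\rho_rm_r$ in $\AC^2([s,t];\PP_2(X))$ has integrable slope.

Suppose that there is such a curve. Then $\partial_x\rho\in L^1((s,t)\times X)$ by P3. Moreover $\partial_ru+\partial_xj=0$ for some $j\in L^1((s,t)\times X)$, see \cite[Theorem 8.3.1]{ags}. Take $0\le\eta\in C_c^\infty(s,t)$ with $\eta\not\equiv0$, and let $E_k=e^{i(4^kr-2^kx)}$. Testing the continuity equation with $\eta E_k$ and using the Riemann--Lebesgue lemma, we get
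\[
\iint\eta\rho\,wE_k\,dm\,dr=\iint\eta uE_k\,dm\,dr=o(2^{-k}).
\]
The function $wE_k$ is the constant $2^{-k-2}$ plus a series of exponentials. Their spatial frequencies have absolute value at least $2^{k-1}$, and their coefficients sum to at most $2$. After an integration by parts in $x$, the Riemann--Lebesgue lemma for $\eta\partial_x\rho$ shows that this series contributes $o(2^{-k})$. Hence $\iint\eta\rho\,dm\,dr=0$, which is absurd.
\end{ex}

\end{document}
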